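\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem*{ta}{Theorem A}
\newtheorem*{lt}{The Lifting Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\zero}{{\hat 0}}
\newcommand{\one}{{\hat 1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Lifting inequalities for Gorenstein* lattices]
{Sheaves on posets, exact functors,\\ and lifting inequalities for Gorenstein* lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a coefficient of the $cd$-index of a Gorenstein* lattice does not decrease when a factor $c^2$ of its monomial is replaced by $d$. Ehrenborg proved this for polytopes. We also prove his lifting conjecture, with arbitrary admissible words on both sides, for the toric inequality $g_1\geq 0$ in every degree and for all inequalities of degree at most three. The word on the right is represented by a sheaf, and the word on the left by an exact functor.
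\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The flag numbers of an Eulerian poset $P$ are recorded by its $cd$-index, a polynomial in non-commuting variables $c$ and $d$ of degrees $1$ and $2$. Write $[w]_P$ for the coefficient of a monomial $w$. Our main result, proved in Section \ref{SecProof}, is the following.

\begin{ta}
Let $L$ be a Gorenstein* lattice of rank $n+1$, and let $u,v$ be any $cd$-monomials with $\deg u+\deg v=n-2$. Then
$$
[u\,d\,v]_L\ \geq\ [u\,c^2\,v]_L .
$$
\end{ta}

In particular, this holds for every regular cell decomposition of a sphere with the intersection property, shellable or not.

\subsection{}
Two basic theorems on the $cd$-index of polytopes have already been freed from convexity. Stanley \cite{S} proved that the coefficients are non-negative, and Karu \cite{K} extended this to Gorenstein* posets. Billera and Ehrenborg \cite{BE} proved that each coefficient is smallest for the simplex, and Ehrenborg and Karu \cite{EK} extended this to Gorenstein* lattices. Both theorems bound a coefficient by a constant. Theorem A compares two coefficients of the same lattice.

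\subsection{}\label{IntroConj}
For polytopes Theorem A is due to Ehrenborg \cite{E}, who obtained it from a general principle. If a $cd$-polynomial $H$, read as a linear functional, is non-negative on polytopes, then so is $uHv$, provided that $u$ does not end in $c$ and $v$ does not begin with $c$. His proof depends on shellings. He conjectured that the principle remains true for Gorenstein* lattices.

We prove this \emph{lifting conjecture} for every $H$ of degree at most $3$, for the toric functional $g_1$ and its dual in every degree, and for all convolutions of these, see \ref{Cor}. We do not prove it for arbitrary $H$, see \ref{Remains}.

\subsection{}
The word $v$ is handled by the operations on sheaves introduced in \cite{K}, which we recall in Section \ref{SecSheaves}. In Section \ref{SecFunctors} we carry out the same operations from the other end of the poset, functorially, and so turn $u$ into an exact functor. The value of this functor on the sheaf of $v$ is a vector space of dimension $[uc^2v]_L$, with a restriction map to every element in the two ranks between $u$ and $v$.

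For $u=v=1$ Theorem A says that a cycle in a simple graph has at least three vertices. The hardest case, in which $u$ ends in $d$ and $v$ begins with $d$, needs a version of this fact for subspaces (Proposition \ref{Moore}). We prove it by putting the subspaces in isotropic position, as in \cite{Ba,F,BCCT}, and computing a second moment, as in the rank bounds of \cite{BDWY,DH}. The hypothesis of that proposition is verified with the help of an anisotropic quadratic form over a field of rational functions. The idea of using such forms for face numbers is due to Papadakis and Petrotou \cite{PP}.

\section{Definitions and The Lifting Theorem}\label{SecDef}

\subsection{Setup}\label{Setup}
Let $P$ be a finite graded poset with minimum $\zero$, maximum $\one$ and rank function $\rho$, where $\rho(\zero)=0$ and $\rho(\one)=n+1$. We write $x\lessdot y$ if $y$ covers $x$, and $P^*$ for the opposite poset. Vector spaces are real and finite-dimensional unless another field is named.

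The poset $P$ is \emph{Gorenstein*} if for all $x<y$ the order complex of the open interval $(x,y)$ has the real homology of a sphere of dimension $\rho(y)-\rho(x)-2$. The same condition over any other field implies this one, by universal coefficients. Intervals and opposites of Gorenstein* posets are Gorenstein*. An interval of rank $2$ has two middle elements, and an interval of rank $3$ is the face poset of a polygon.

We fix incidence signs $\ep(x,y)=\pm1$ for $x\lessdot y$, cf. \cite{K,EK}. All we use about them is the following. For $x<y$, the vector space with basis $[x,y]$, graded by rank, is an exact complex under
$$
w\ \mapsto \sum_{w\lessdot w'\leq y}\ep(w,w')\,w' .
$$
The same signs serve for $P^*$ and for the intervals of $P$.

\subsection{The $cd$-index}
For $S\subseteq\{1,\dots,n\}$ let $f_S$ be the number of chains with set of ranks $S$. Let $e_S$ be the product of $n$ factors, the $i$-th being $b$ if $i\in S$ and $a-b$ otherwise. Here $a$ and $b$ do not commute. The polynomial $\Psi(P)=\sum_S f_Se_S$ has a unique expression in $c=a+b$ and $d=ab+ba$, see \cite{BK}:
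$$
\Psi(P)=\sum_w\,[w]_P\,w .
$$
We extend $w\mapsto[w]_P$ linearly to $cd$-polynomials of degree $n$.

For monomials $w,w'$ put
$$
w*w'=2\,w\,c\,w'+w_-\,d\,w'+w\,d\,w'_- ,
$$
where $w=w_-c$ and $w'=cw'_-$. The second term is omitted if $w$ does not end in $c$, and the third if $w'$ does not begin with $c$. This product, extended bilinearly, is the convolution of Kalai \cite{Ka}. Indeed, the coproduct formula of \cite{ER} says that
\begin{equation}\label{conv}
[w*w']_P=\sum_{\rho(x)=\deg w+1}[w]_{[\zero,x]}\,[w']_{[x,\one]} .
\end{equation}

\subsection{Definition}
A homogeneous $cd$-polynomial $H$ is \emph{valid} if $[H]_L\geq0$ for all Gorenstein* lattices $L$ of rank $\deg H+1$. It is \emph{liftable} if $uHv$ is valid whenever $u$ is a monomial not ending in $c$ and $v$ is a monomial not beginning with $c$. The monomial $1$ is allowed. The lifting conjecture asserts that every valid $H$ is liftable.

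In degree $m\geq2$ put
$$
g_1=dc^{m-2}-(m-1)c^m,\qquad g_1^*=c^{m-2}d-(m-1)c^m .
$$
Their values are the number of atoms minus $m+1$, and the number of coatoms minus $m+1$.

\subsection{}
Here is the statement that we actually prove. In each part the total degree is $n$.

\begin{lt}
Let $L$ be a Gorenstein* lattice of rank $n+1$, let $u,v$ be $cd$-monomials, and let $m\geq 2$.
\begin{itemize}
\item[(i)] If $u$ does not end in $c$, then $[u\,dc^{m-2}\,v]_L\geq(m-1)\,[u\,c^m\,v]_L$.
\item[(ii)] If $v$ does not begin with $c$, then $[u\,c^{m-2}d\,v]_L\geq(m-1)\,[u\,c^m\,v]_L$.
\item[(iii)] If $v$ begins with $c$, then $[u\,d\,v]_L\geq[u\,c^2\,v]_L$.
\end{itemize}
\end{lt}

Theorem A is part (iii) together with the case $m=2$ of part (ii).

\subsection{Corollary}\label{Cor}
\emph{The polynomials $g_1$ and $g_1^*$ are liftable in every degree. A convolution of liftable polynomials is liftable. Every valid polynomial of degree at most $3$ is liftable.}

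\begin{proof}
The first claim is contained in (i) and (ii). If $u$ does not end in $c$ and $v$ does not begin with $c$, then $u(H*H')v=(uH)*(H'v)$. So the second claim follows from (\ref{conv}).

Powers of $c$ are liftable by \cite{K}, which disposes of degrees $0$ and $1$. Put $g=d-c^2$. Evaluation on polygons shows that a valid polynomial of degree $2$ is a non-negative combination of $c^2$ and $g$. In degree $3$ the polynomials $c^3$, $g*1$ and $1*g$ form a basis. On a $3$-polytope with $f_1$ vertices and $f_3$ facets their values are $1$, $2f_1-f_3-4$ and $2f_3-f_1-4$. There are polytopes with $(f_1,f_3)=(4+k,4+2k)$ and $(4+2k,4+k)$ for all $k\geq0$. Hence a valid polynomial has non-negative coordinates in this basis.
\end{proof}

\subsection{The role of the lattice condition}\label{LatCond}
We use only one property of lattices:
\begin{equation}\label{simple}
\text{two distinct elements are covered by at most one common element.}
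\end{equation}
This property passes to intervals and to the opposite poset, and The Lifting Theorem holds for all Gorenstein* posets which have it. Some such hypothesis is necessary. The join, in the sense of \cite{S}, of a triangle, a digon and a triangle is Gorenstein* with $cd$-index $(c^2+d)c^2(c^2+d)$. There $[d^3]=0$ and $[dc^2d]=1$.

\section{Cohen--Macaulay sheaves}\label{SecSheaves}

The constructions of this section are those of Karu \cite{K}, with the arrows reversed. We include the proofs because the explicit formulas are needed later. Throughout, $P$ is Gorenstein*.

\subsection{Definition}
A \emph{sheaf} $E$ on $P$ consists of vector spaces $E(x)$ and compatible maps $E(x)\to E(y)$, written $\alpha\mapsto\alpha|_y$, for $x\leq y$. For $x\in P$ we have the complex
$$
C^i(x,E)=\bigoplus_{y\geq x,\ \rho(y)=i}E(y),\qquad
\delta\alpha=\sum_{y\lessdot y'}\ep(y,y')\,\alpha|_{y'}\quad(\alpha\in E(y)),
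$$
with cohomology $H^i(x,E)$. Let $\CC_r$ be the category of \emph{Cohen--Macaulay sheaves of rank $r$}. These are the sheaves which vanish in ranks greater than $r$ and satisfy $H^i(x,E)=0$ for all $x$ and all $i\neq r$.

Let $\R_y$ be the constant sheaf on $[\zero,y]$, extended by zero. By \ref{Setup}, the complex $C^\bullet(x,\R_y)$ is exact unless $x=y$, so $\R_y\in\CC_{\rho(y)}$. A morphism $E\to\R_y\otimes M$ is the same as a linear map $E(y)\to M$. In particular there are morphisms $\R_y\to\R_x$ for $x\leq y$.

\subsection{First properties}

\subsubsection{}\label{trunc}
Let $E_{\leq s}$ be obtained from $E$ by setting the stalks of rank greater than $s$ equal to zero. This is an exact operation, and it takes $\CC_r$ to $\CC_s$ for $s\leq r$.

\subsubsection{}\label{kernel}
The kernel of a surjection between objects of $\CC_r$ lies in $\CC_r$, by the long exact sequence.

\subsubsection{}\label{coker}
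Let $E\in\CC_r$. If $\rho(x)<r$, then $E(x)\to\bigoplus_{x\lessdot y}E(y)$ is injective. Hence an element of $E(x)$ is determined by its restrictions to rank $r$. It follows that a morphism in $\CC_r$ which is bijective in rank $r$ is injective. Its cokernel lies in $\CC_{r-1}$, again by the long exact sequence. This applies in particular to the canonical morphism
\begin{equation}\label{hull}
E\longrightarrow J(E)=\bigoplus_{\rho(y)=r}\R_y\otimes E(y).
\end{equation}

\subsection{Duality}\label{dual}
For $E\in\CC_r$ consider the complex of sheaves
$$
I^j=\bigoplus_{\rho(y)=r-j}\R_y\otimes E(y)^*,\qquad 0\leq j\leq r,
$$
whose stalk at $x$ is the transpose of $C^\bullet(x,E)$. It is a resolution of a subsheaf $E^\vee\subseteq I^0$ with $E^\vee(x)=H^r(x,E)^*$. When we compute $H^\bullet(x,E^\vee)$ from this resolution, only the summand $y=x$ contributes, and it does so in total degree $r$. So $E\mapsto E^\vee$ is an exact contravariant functor from $\CC_r$ to itself.

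\subsection{Lemma}\label{generic}
\emph{Let $K$ be a field containing $\R$, and let $A\subseteq A_1\oplus\dots\oplus A_k$ be finite-dimensional $K$-vector spaces. Let $B_j$ be an anisotropic symmetric form on $A_j$. Then the determinant of the form $\sum t_jB_j$ on $A$ is a non-zero polynomial in $t_1,\dots,t_k$.}

\begin{proof}
Let $A'$ be the kernel of $A\to A_1$. By anisotropy $B_1$ is non-degenerate on $A/A'$. The coefficient of $t_1^{\dim A/A'}$ in the determinant is the determinant of $B_1$ on $A/A'$ times that of $\sum_{j>1}t_jB_j$ on $A'$. Now use induction on $k$.
\end{proof}

\subsection{The operations $C$ and $D$}\label{CD}
For $F\in\CC_s$ put $CF=F_{\leq s-1}$. Suppose that $s\geq2$, and choose a symmetric form $q_y$ on $F(y)$ for each $y$ of rank $s$. Define $\varphi:CF\to(CF)^\vee$ by
\begin{equation}\label{phi}
\langle\varphi(\alpha),\beta\rangle=\sum_{y\geq x,\ \rho(y)=s}q_y\big(\alpha|_y,(\delta\beta)_y\big),
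\qquad\alpha\in F(x),\ \ \beta\in C^{s-1}(x,F).
\end{equation}
This is well defined because $\delta^2=0$.

If $\rho(x)=s-1$, then $\varphi$ is given on $F(x)\subseteq\bigoplus_yF(y)$ by the form $\sum_y\ep(x,y)q_y$. By Lemma \ref{generic} these forms are all non-degenerate for $q$ in a non-empty Zariski open set. For such $q$ the map $\varphi$ is injective by \ref{coker}, and
$$
DF=\Coker\varphi\in\CC_{s-2}.
$$
Both operations commute with restriction to an upper interval $[x,\one]$.

Starting from $\FF_1=C\R_\one\in\CC_n$, we define sheaves $\FF_v\in\CC_{n-\deg v}$ by
$$
\FF_{cv}=C\FF_v,\qquad\FF_{dv}=D\FF_v .
$$

\subsection{Dimensions}\label{dims}
For a sheaf $E$ vanishing in ranks greater than $r$, and for $S\subseteq\{1,\dots,r\}$, let $f_S(E)$ be the sum of $\dim E(x_k)$ over all chains $\zero=x_0<x_1<\dots<x_k$ with $\{\rho(x_1),\dots,\rho(x_k)\}=S$. Put $\Psi_E=\sum_Sf_S(E)e_S$, where $e_S$ now has $r$ factors. This polynomial depends linearly on the function $x\mapsto\dim E(x)$.

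Let a bar denote the exchange of $a$ and $b$. Then
\begin{equation}\label{bar}
\Psi_{E^\vee}=\overline{\Psi_E}\qquad(E\in\CC_r).
\end{equation}
Indeed, $\dim E^\vee(x)=\sum_{y\geq x}(-1)^{r-\rho(y)}\dim E(y)$, so (\ref{bar}) is a linear identity for functions on $P$. It suffices to check it for the indicator function of $[\zero,y]$. With $k=r-\rho(y)$, the transform of this function is $(-1)^k$ times the indicator function of $y$. For $y\neq\zero$ the two polynomials are $\Psi([\zero,y])\,a\,(a-b)^k$ and $\Psi([\zero,y])\,b\,(b-a)^k$, and the bar fixes $cd$-polynomials. For $y=\zero$ they are $(a-b)^r$ and $(b-a)^r$.

Define linear operators on polynomials in $a,b$ by
$$
\partial_c(\Psi'a+\Psi''b)=\Psi',\qquad
\partial_d\Psi=\partial_c\big(\overline{\partial_c\Psi}-\partial_c\Psi\big),\qquad
\partial_{ww'}=\partial_w\partial_{w'} .
$$
Then $\Psi_{CF}=\partial_c\Psi_F$, and $\Psi_{DF}=\partial_d\Psi_F$ by (\ref{bar}). If $A,B$ are $cd$-polynomials and $\Phi$ is arbitrary, then
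$$
\partial_c(Ac+Bd+\Phi b)=A+Bb,\qquad\partial_d(Ac+Bd+\Phi b)=B .
$$
By induction we get
\begin{equation}\label{coeff}
\partial_w\Psi(P)=[w]_P\qquad(\deg w=n).
\end{equation}
Applied to an upper interval this gives
\begin{equation}\label{stalkF}
\dim\FF_v(x)=[c^jv]_{[x,\one]}\qquad(\rho(x)=n-\deg v-j,\ \ j\geq0).
\end{equation}

\section{Expanding families}\label{SecExp}

In this section $P$ is Gorenstein* and satisfies (\ref{simple}).

\subsection{Definition}
A finite family of linear maps $f_i:A\to A_i$ is \emph{$m$-expanding} if
$$
\sum_i\dim f_i(U)\ \geq\ m\dim U\qquad\text{for every subspace }U\subseteq A .
$$

\subsection{Proposition}\label{expand}
\emph{The forms used in the construction of $\FF_v$ can be chosen so that the following holds at every stage. If $\rho(x)=n-\deg v-j$ with $j\geq1$, then the family $\FF_v(x)\to\FF_v(z)$, indexed by the covers $z$ of $x$, is $(j+1)$-expanding.}

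\medskip
The proof rests on two lemmas.

\subsection{Lemma}\label{filter}
\emph{Let $f_i:A\to A_i$ be linear maps, and let $p_1,\dots,p_k$ be maps $p_l:A\to B_l$ whose kernels have zero intersection. Suppose there are maps $r_{il}:B_l\to B_{il}$ and $s_{il}:A_i\to B_{il}$ with $s_{il}f_i=r_{il}p_l$, such that $(r_{il})_i$ is $m$-expanding for each $l$. Then $(f_i)$ is $m$-expanding. In particular, an $m$-expanding family stays $m$-expanding when it is tensored with a vector space.}

\begin{proof}
Given $U$, let $U^l$ be its intersection with the kernels of $p_1,\dots,p_{l-1}$. The map $s_{il}$ sends $f_i(U^l)/f_i(U^{l+1})$ onto $r_{il}p_l(U^l)$. Therefore
$$
\sum_i\dim f_i(U)\geq\sum_l\sum_i\dim r_{il}p_l(U^l)\geq m\sum_l\dim p_l(U^l)=m\dim U .
$$
For the last claim take the $p_l$ to be the coordinate projections.
\end{proof}

\subsection{Lemma}\label{aniso}
\emph{Let $F\in\CC_s$ and $\rho(x)=s-3$. For $q$ in a non-empty Zariski open set, the family $DF(x)\to DF(z)$, $x\lessdot z$, is $2$-expanding.}

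\begin{proof}
Restricting to $[x,\one]$, we may assume that $x=\zero$ and $s=3$. We call the elements of ranks $1$, $2$, $3$ vertices $z$, edges $e$ and polygons $y$. Take an indeterminate $g_z$ for each vertex, and extend scalars to $K=\R(g_z)$. For a sheaf $E$ put
$$
\mu_E:E(\zero)^2\to\bigoplus_zE(z),\qquad(\xi,\eta)\mapsto(\xi|_z+g_z\,\eta|_z)_z,
$$
and let $N(E)=\Coker\mu_E$. It is enough to show that $\mu_{DF}$ is injective, since it maps $U^2$ into $\bigoplus_zU|_z$.

\emph{Step 1.} If $E\in\CC_2$, then $\mu_E$ is injective. Indeed, an edge has two distinct vertices, so an element $(\xi,\eta)$ of the kernel has $\xi|_e=\eta|_e=0$ for every edge $e$, and \ref{coker} applies. The snake lemma now gives two facts. First, the kernel of $\mu_{DF}$ is isomorphic to the kernel of $N(\varphi):N(CF)\to N((CF)^\vee)$. Second, since $J(F)/F\in\CC_2$, we have an inclusion
\begin{equation}\label{Ninc}
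N(CF)\ \subseteq\ \bigoplus_yN(C\R_y)\otimes F(y).
\end{equation}

\emph{Step 2.} Put $\sigma(z,e)=\ep(\zero,z)\ep(z,e)$. This sign takes opposite values at the two vertices of an edge. For a family $\alpha=(\alpha_z)$ put $\nabla_e\alpha=\sum_{z<e}\sigma(z,e)\,\alpha_z|_e$, and define $\nabla_eg$ in the same way. For $E\in\CC_2$ consider the pairing
$$
\{\alpha,\beta\}=\sum_e\frac{\langle\nabla_e\alpha,\nabla_e\beta\rangle}{\nabla_eg},
\qquad\alpha\in\bigoplus_zE(z),\quad\beta\in\bigoplus_zE^\vee(z).
$$
By the definition of $E^\vee$ we have
$$
\sum_{e>z}\sigma(z,e)\langle\alpha_z|_e,\beta_z|_e\rangle=0
\qquad\text{for all }\alpha_z\in E(z),\ \beta_z\in E^\vee(z).
$$
If $\alpha=\mu_E(\xi,\eta)$, then $\nabla_e\alpha=(\nabla_eg)\,\eta|_e$, and this identity gives $\{\alpha,\beta\}=0$. The same argument applies if $\beta$ is in the image of $\mu_{E^\vee}$. So the pairing descends to $N(E)\times N(E^\vee)$. By Step 1 it suffices to show that the form $\{\alpha,\varphi\alpha'\}$ on $N(CF)$ is non-degenerate.

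\emph{Step 3.} The signs $\ep(e,y)$ orient the boundary of a polygon $y$. So we can number its vertices $1,\dots,p$ cyclically in such a way that $\ep(e,y)\nabla_eg=g_i-g_{i+1}$ for the edge $e$ joining $i$ and $i+1$. On $N(C\R_y)=K^p/\langle1,g\rangle$ consider the quadratic form
$$
Q_y(\alpha)=\sum_{i\bmod p}\frac{(\alpha_i-\alpha_{i+1})^2}{g_i-g_{i+1}} .
$$
By (\ref{phi}), the form $\{\alpha,\varphi\alpha'\}$ is the restriction of $\bigoplus_yQ_y\otimes q_y$ along (\ref{Ninc}).

Give the $g_i$ real values with $g_1>\dots>g_p$. Then the terms of $Q_y$ with $i<p$ have positive denominators, and the last term is
$$
-\Big(\sum_{i<p}(\alpha_i-\alpha_{i+1})\Big)^2\Big/\sum_{i<p}(g_i-g_{i+1}).
$$
By the Cauchy--Schwarz inequality $Q_y(\alpha)\geq0$, with equality only for $\alpha\in\langle1,g\rangle$. So $Q_y$ is positive definite on a non-empty open set of real values of $g$. A non-zero vector over $K$ is defined and non-zero at some point of this open set. Hence $Q_y\otimes q_y^0$ is anisotropic over $K$ for any positive definite form $q_y^0$.

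The open sets for different polygons need not meet, but anisotropy is all that Lemma \ref{generic} requires. It shows that our form is non-degenerate for $q_y=t_yq_y^0$ and suitable real $t_y$. The determinant is a polynomial in $q$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expand}]
Let $j=1$. If $v$ begins with $d$, choose $q$ in the finitely many open sets provided by \ref{CD} and Lemma \ref{aniso}. Otherwise $\FF_v=CF$ with $F\in\CC_{\rho(x)+2}$. Then $F(x)$ embeds in the sum of the $F(y)$ with $y>x$ and $\rho(y)=\rho(x)+2$. Apply Lemma \ref{filter} with $B_y=F(y)$, with $B_{zy}=F(y)$ for the two elements $z$ between $x$ and $y$, and with $B_{zy}=0$ for the other covers $z$ of $x$.

Let $j\geq2$, and write $\FF=\FF_v$. For covers $z,z'$ of $x$ put $B_z=B_{zz}=\FF(z)$. For $z'\neq z$ put $B_{z'z}=\FF(y)$ if $z$ and $z'$ have a common cover $y$, and $B_{z'z}=0$ otherwise. By (\ref{simple}) this $y$ is unique. Every cover $y$ of $z$ arises from exactly one $z'$. By induction the family $(B_z\to B_{z'z})_{z'}$ is therefore $(1+j)$-expanding, and Lemma \ref{filter} applies.
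\end{proof}

\section{Exact functors}\label{SecFunctors}

We keep the assumptions of Section \ref{SecExp}.

\subsection{Definition}
A \emph{functor of level $r$} is a covariant linear functor $G$ from $\CC_r$ to vector spaces which is exact on short exact sequences of sheaves with all terms in $\CC_r$. For $E\in\CC_s$ with $s\geq r$ we write $G(E)$ for $G(E_{\leq r})$.

The \emph{stalks} of $G$ are the spaces $\UU(y)=G(\R_y)$ for $\rho(y)>r$. We put $\UU(y)=0$ for $\rho(y)\leq r$. The morphisms $\R_y\to\R_x$ make $\UU$ a sheaf on $P^*$.

The morphism $E\to\R_x\otimes E(x)$ gives a map $G(E)\to\UU(x)\otimes E(x)$ whenever $\rho(x)>r$. By \ref{coker}, applied to $E_{\leq i}$, these maps combine to an inclusion
\begin{equation}\label{Ginc}
G(E)\ \subseteq\ \bigoplus_{\rho(x)=i}\UU(x)\otimes E(x)\qquad(E\in\CC_s,\ \ r<i\leq s).
\end{equation}

\subsection{Lemma}\label{stalkCM}
\emph{The sheaf $\UU$ is Cohen--Macaulay of rank $n-r$ on $P^*$.}

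\begin{proof}
Let $\rho(y)=k>r$, and put $M_i=\bigoplus_{x\leq y,\ \rho(x)=i}\R_x$. By \ref{Setup} the complex
\begin{equation}\label{Mcx}
0\to M_k\to M_{k-1}\to\dots\to M_0\to0
\end{equation}
is exact at every stalk except the one at $y$. So it becomes exact after truncation to rank $r$. The kernel of the differential on $M_r$ is then $((\R_y)_{\leq r})^\vee\in\CC_r$. By \ref{kernel} the kernels on the truncations of $M_{r+1},M_{r+2},\dots$ lie in $\CC_r$ too. Hence $0\to G(M_k)\to\dots\to G(M_{r+1})$ is exact. This is the complex $C^\bullet(y,\UU)$ on $P^*$.
\end{proof}

\subsection{Raising the level}\label{raise}
Let $G$ have level $r$, with stalks $\UU$. We write $G^c$ for $G$ regarded as a functor of level $r+1$. Its sheaf of stalks is $C\UU$.

Now let $r+2\leq n$. For $E\in\CC_s$ with $s\geq r+2$ put
$$
B(E)=G\big((E_{\leq r+1})^\vee\big)\ \subseteq\ \bigoplus_{\rho(x)=r+1}\UU(x)\otimes E(x)^* .
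$$
This is an exact contravariant functor. Given bilinear forms $q_x$ on the spaces $\UU(x)$ with $\rho(x)=r+1$, we pair $B(E)$ with (\ref{Ginc}) by $\sum_xq_x\otimes\langle\ ,\ \rangle$. We get a map
\begin{equation}\label{Tq}
T_q:G(E)\to B(E)^*,
\end{equation}
which is natural in $E$.

Take $E=\R_y$ with $\rho(y)\geq r+2$. By (\ref{Mcx}), the sheaf $(E_{\leq r+1})^\vee$ is the image of $M_{r+2}\to M_{r+1}$. The functor $G$ preserves surjections by \ref{kernel}. Hence
\begin{equation}\label{Bcell}
B(\R_y)=\text{the image of }\ \delta:\bigoplus_{z\leq y,\ \rho(z)=r+2}\UU(z)\to\bigoplus_{x\leq y,\ \rho(x)=r+1}\UU(x).
\end{equation}
So $B(\R_y)^*=(C\UU)^\vee(y)$ by Lemma \ref{stalkCM}, and for symmetric $q$ the map $T_q$ on $\R_y$ is the map $\varphi$ of (\ref{phi}) for the sheaf $\UU$ on $P^*$.

Choose $q$ so that $D\UU$ is defined. Then $T_q$ is bijective on $\R_z$ for $\rho(z)=r+2$, hence on $J(E)$ for all $E\in\CC_{r+2}$. By (\ref{Ginc}) and naturality, $T_q$ is injective on every $E\in\CC_{r+2}$. By the snake lemma
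$$
G^d=\Coker T_q
$$
is a functor of level $r+2$. Its sheaf of stalks is $D\UU$.

\subsection{The functors $G_u$}\label{Gu}
Put $G_1(E)=E(\zero)$, $G_{uc}=(G_u)^c$ and $G_{ud}=(G_u)^d$. Then $G_u$ has level $r=\deg u$. By \ref{raise}, its sheaf of stalks $\UU_u$ is the sheaf which \ref{CD} attaches to $P^*$ and the reverse of the word $u$. We choose the forms according to Proposition \ref{expand} for $P^*$. Thus
\begin{equation}\label{Uexp}
\text{the family }\ \UU_u(z)\to\UU_u(x),\ \ x\lessdot z,\ \text{ is $2$-expanding if }\rho(z)=r+2 .
\end{equation}

By (\ref{bar}) and induction, $\dim G_u(E)=\partial_u\Psi_E$ for $E\in\CC_r$. So (\ref{coeff}) gives
\begin{equation}\label{dimG}
\dim G_u(\FF_v)=[u\,c^m\,v]_P,\qquad\dim\UU_u(x)=[u]_{[\zero,x]},
\end{equation}
where $m=n-\deg u-\deg v\geq0$ and $\rho(x)=r+1$.

\section{Proof of Theorem A}\label{SecProof}

We now prove The Lifting Theorem, which contains Theorem A. Parts (i) and (ii) come from the following statement of linear algebra.

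\subsection{Proposition}\label{Moore}
\emph{Consider a finite bipartite graph with parts $X$ and $Z$, in which two distinct elements of $X$ have at most one common neighbor. Suppose we are given real vector spaces and linear maps $V\to V_x$ for $x\in X$, $V\to V_z$ for $z\in Z$, and $V_x\to V_{xz}\leftarrow V_z$ for the edges $xz$, such that the two composites $V\to V_{xz}$ agree. Assume that}
\begin{itemize}
\item[(a)] \emph{$V\to\bigoplus_xV_x$ is injective;}
\item[(b)] \emph{$(V_x\to V_{xz})_z$ is $m$-expanding for each $x$;}
\item[(c)] \emph{$(V_z\to V_{xz})_x$ is $2$-expanding for each $z$.}
\end{itemize}
\emph{Then $(V\to V_x)_x$ is $(m+1)$-expanding.}

\medskip
We need a known lemma, cf. \cite{Ba,F,BCCT}. A proof is included for completeness.

\subsection{Lemma}\label{Forster}
\emph{Let $f_x:U\to U_x$ be surjections, $N=\dim U>0$, and $\la=\frac1N\sum_x\dim U_x$. Suppose that $\sum_x\dim f_x(U')>\la\dim U'$ for all subspaces $0\neq U'\neq U$. Then $U^*$ has an inner product for which the orthogonal projections $\Pi_x$ onto the subspaces $U_x^*\subseteq U^*$ satisfy $\sum_x\Pi_x=\la\Id$.}

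\begin{proof}
Fix an auxiliary inner product on $U^*$. For a positive definite form $A$ of determinant $1$ put $\Theta(A)=\sum_x\log\det(A|_{U_x^*})$. Take a sequence of forms along which $\Theta$ tends to its infimum. Write their eigenvalues as $e^{t_1}\geq\dots\geq e^{t_N}$, so that $\sum t_i=0$. After passing to a subsequence, the corresponding orthonormal eigenbases converge to a basis of $U^*$. Let $U^j\subseteq U$ be spanned by the first $j$ vectors of the dual basis.

Let $I_x$ be the lexicographically first index set for which the Pl\"ucker coordinate of $U_x^*$ in the limit basis is non-zero. Then $|I_x\cap\{1,\dots,j\}|=\dim f_x(U^j)$. By the Cauchy--Binet formula, $\log\det(A|_{U_x^*})\geq\sum_{i\in I_x}t_i-O(1)$ along the sequence. Summation by parts gives
$$
\Theta(A)\geq\sum_{j<N}(t_j-t_{j+1})\Big(\sum_x\dim f_x(U^j)-\la j\Big)-O(1).
$$
The brackets are positive constants, so the $t_i$ are bounded. Hence $\Theta$ attains its minimum.

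Use a minimizing form as the inner product. The first variation gives $\sum_x\tr(\Pi_xY)=0$ for all traceless symmetric $Y$. So $\sum_x\Pi_x$ is a scalar, and its trace is $\la N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Moore}]
We may assume that $V\neq0$. For a subspace $U\subseteq V$ let $U_x$, $U_z$, $U_{xz}$ be its images, of dimensions $n_x$, $n_z$, $n_{xz}$. Choose $U\neq0$ so that $\la=\sum_xn_x/\dim U$ is minimal, and subject to this so that $N=\dim U$ is minimal. We must show that $\la\geq m+1$. By (a) we have $\la>0$.

Lemma \ref{Forster} applies to $U$. Let $\Pi_x$ and $\Pi_{xz}$ be the orthogonal projections onto $U_x^*$ and $U_{xz}^*$. Note that $U_{xz}^*\subseteq U_x^*\cap U_z^*$.

Fix $z$. The symmetric operator $S_z=\sum_x\Pi_{xz}$ has rank at most $n_z$. Its trace is $\sum_xn_{xz}$, which is at least $2n_z$ by (c). If $n_z>0$, the Cauchy--Schwarz inequality gives $\tr S_z^2\geq(\tr S_z)^2/n_z\geq2\tr S_z$. So in all cases, summing over ordered pairs of neighbors of $z$,
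\begin{equation}\label{second}
\sum_{x\neq x'}\tr(\Pi_{xz}\Pi_{x'z})=\tr S_z^2-\tr S_z\ \geq\ \sum_xn_{xz}.
\end{equation}

For $x\neq x'$ the number $\tr(\Pi_x\Pi_{x'})$ is non-negative. If $x$ and $x'$ have a common neighbor $z$, it is at least $\tr(\Pi_{xz}\Pi_{x'z})$, because $\Pi_x\geq\Pi_{xz}\geq0$ and $\Pi_{x'}\geq\Pi_{x'z}\geq0$. There is at most one such $z$. Hence (\ref{second}) and (b) give
$$
\la^2N=\tr\Big(\sum_x\Pi_x\Big)^2\ \geq\ \sum_xn_x+\sum_{xz}n_{xz}\ \geq\ (m+1)\sum_xn_x=(m+1)\la N .\qedhere
$$
\end{proof}

\subsection{Proof of (i) and (ii)}
Take $P=L$, and put $r=\deg u$, $\UU=\UU_u$ and $\FF=\FF_v\in\CC_{r+m}$. Let $X$ and $Z$ be the sets of elements of ranks $r+1$ and $r+2$, joined by the cover relations. By (\ref{simple}) this graph is of the kind required in Proposition \ref{Moore}. Put
$$
V=G_u(\FF),\quad V_x=\UU(x)\otimes\FF(x),\quad V_z=\UU(z)\otimes\FF(z),\quad V_{xz}=\UU(x)\otimes\FF(z).
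$$
Both composites $V\to V_{xz}$ are induced by the morphism $\FF\to\R_x\otimes\FF(z)$, so they agree.

Condition (a) is (\ref{Ginc}). Condition (b) is Proposition \ref{expand} with $j=m-1$, and condition (c) is (\ref{Uexp}). In both cases we use the last claim of Lemma \ref{filter}. We conclude that $\sum_x\dim V_x\geq(m+1)\dim V$. By (\ref{stalkF}), (\ref{dimG}) and (\ref{conv}) this reads
$$
[u*(c^{m-1}v)]_L\ \geq\ (m+1)\,[uc^mv]_L .
$$
If $u$ does not end in $c$, then $u*(c^{m-1}v)=2\,uc^mv+udc^{m-2}v$. This proves (i). Part (ii) is part (i) for $L^*$, whose $cd$-index is the reverse of that of $L$.

\subsection{Lemma}\label{Hall}
\emph{Let $G=G_u$ have level $r$, where $r+3\leq n$, and let $B$ be as in \ref{raise}. Then $\dim B(E)\geq2\dim G(E)$ for every $E\in\CC_{r+3}$.}

\begin{proof}
For a subspace $U\subseteq G(E)$ let $\TT U\subseteq B(E)^*$ be the sum of the spaces $T_q(U)$, where $q$ runs over all families of bilinear forms in (\ref{Tq}). We show that $\dim\TT U\geq2\dim U$.

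\emph{Step 1.} Write $J(E)$ as a sum of sheaves $\R_y$ with $\rho(y)=r+3$, and let $\theta_1,\theta_2,\dots$ be the components of (\ref{hull}). By (\ref{Ginc}) they have no common kernel on $G(E)$. Let $U^l$ be the intersection of $U$ with the kernels of $\theta_1,\dots,\theta_{l-1}$. By naturality $\theta_l$ maps $\TT U^l/\TT U^{l+1}$ onto $\TT(\theta_lU^l)$. So it is enough to treat $E=\R_y$.

\emph{Step 2.} Now $U\subseteq\UU(y)$, where $\UU=\UU_u$. Let $z_1,z_2,\dots$ be the elements covered by $y$, and this time let $U^l$ consist of the elements of $U$ which restrict to zero at $z_1,\dots,z_{l-1}$. By Lemma \ref{stalkCM} and \ref{coker}, $\sum_l\dim U^l|_{z_l}=\dim U$.

Using (\ref{Bcell}), let $B^l\subseteq B(\R_y)$ be spanned by the vectors $\delta(\alpha|_z)$ with $\alpha\in U^l$ and $z\lessdot y$. Let $\pi_l$ be the projection of $B(\R_y)$ to $\bigoplus_{x\lessdot z_l}\UU(x)$. Clearly $\pi_l(B^{l+1})=0$. Each $x\lessdot z_l$ lies below exactly one other element $z\lessdot y$, and by (\ref{simple}) no other element is covered by both $z$ and $z_l$. So $\pi_l\delta(\alpha|_z)=\pm\alpha|_x$, and
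$$
\pi_l(B^l)=\bigoplus_{x\lessdot z_l}U^l|_x .
$$

If $U|_x\neq0$, then every linear functional on $\UU(x)$ has the form $q_x(\alpha|_x,\cdot)$ with $\alpha\in U$, and so defines an element of $\TT U$. Therefore the elements of $\TT U$ which vanish on $B^{l+1}$ restrict to a space of functionals on $B^l$ of dimension at least $\sum_{x\lessdot z_l}\dim U^l|_x$. By (\ref{Uexp}) this is at least $2\dim U^l|_{z_l}$. Summing over $l$ gives the claim.
\end{proof}

\subsection{Proof of (iii)}
Write $v=cv'$, and apply Lemma \ref{Hall} to $E=\FF_{v'}\in\CC_{r+3}$. By (\ref{dimG}) and the definition of $G_{ud}$,
$$
[udcv']_L=\dim G_{ud}(E)=\dim B(E)-\dim G_u(E)\ \geq\ \dim G_u(E)=[uc^3v']_L .
$$
This completes the proof of The Lifting Theorem, and with it the proofs of Theorem A and Corollary \ref{Cor}.

\section{Further directions and final remarks}

\subsection{The rest of the conjecture}\label{Remains}
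Our method does not cover the lifting conjecture for general $H$ of degree at least $4$. It needs a reason for the validity of $H$ which applies to all subspaces of a stalk, and an inequality known only for lattices need not provide one. The natural next cases are the lower bounds of \cite{EK} for monomials containing $d$ more than once, starting with $H=d^2-4c^4$.

\subsection{Better constants}
The constant $m-1$ in parts (i) and (ii) is attained by the Boolean algebra with $u=v=1$. In view of \cite{EK}, the lifting conjecture predicts
$$
[u\,c^idc^j\,v]_L\ \geq\ \left(\binom{i+j+2}{i+1}-1\right)[u\,c^{i+j+2}\,v]_L
$$
when $u$ does not end in $c$ and $v$ does not begin with $c$. We have proved this for $i=0$ and for $j=0$. For $i,j\geq1$ we have proved it with the constant replaced by $1$.

\subsection{The largest coefficient}
By Theorem A, the largest coefficient of the $cd$-index of a Gorenstein* lattice is attained at a monomial with no two consecutive letters $c$.

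\section{Appendix. The case $u=v=d$}

The first case in which both words have a letter $d$ next to the factor $c^2$ is $[d^3]_L\geq[dc^2d]_L$ in rank $7$. We list the objects that the proof produces in this case. Signs are absorbed into the choice of bases.

\subsection{The functor}
The forms defining $G_d$ are generic numbers $g(t)$, one for each atom $t$, and
$$
G_d(E)=\Coker\Big(E(\zero)^2\to\bigoplus_tE(t)\Big),\qquad(\xi,\eta)\mapsto(\xi|_t+g(t)\,\eta|_t)_t .
$$
Thus $\UU_d(x)$ is the space of functions on the atoms below $x$, modulo $1$ and $g$.

\subsection{The sheaf}
The forms defining $\FF_d$ are generic numbers $h(y)$, one for each coatom $y$. The stalk $\FF_d(x)$ is the space of functions on the coatoms above $x$, modulo $1$ and $h$.

\subsection{The space $V$}
The space $V=G_d(\FF_d)$ consists of the functions on the pairs $t<y$ of an atom and a coatom, modulo the functions
$$
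\alpha(t)+\beta(t)h(y)+\alpha'(y)+\beta'(y)g(t).
$$
This is the cokernel of the $(2,2)$-rigidity matrix, in the sense of \cite{KNN}, of the graph of incidences between atoms and coatoms. Its dimension is
$$
[dc^2d]_L=f_{16}-2f_1-2f_6+4 .
$$

\subsection{The inequality}
The bound $\sum_{\rho(x)=3}\dim V_x\geq3\dim V$ becomes
$$
f_{136}-2f_{13}-2f_{36}+4f_3\ \geq\ 3\,(f_{16}-2f_1-2f_6+4).
$$
For the Boolean algebra of rank $7$ the two sides are $70$ and $54$, in agreement with $[d^3]=34$ and $[dc^2d]=18$.

\end{document}
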